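\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amssymb,amsthm,enumitem,hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}

\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\aca}{\mathsf{ACA}_0}
\newcommand{\acap}{\mathsf{ACA}_0'}
\newcommand{\atr}{\mathsf{ATR}_0}
\newcommand{\tlpp}{\mathsf{TLPP}_0}
\newcommand{\pica}{\Pi^1_1\mbox{-}\mathsf{CA}_0}
\newcommand{\sind}{\Sigma^1_1\mbox{-}\mathsf{IND}}
\newcommand{\pind}{\Pi^1_1\mbox{-}\mathsf{IND}}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cat}{{}^\frown}
\newcommand{\rest}{\upharpoonright}
\newcommand{\lew}{\leq_{\mathrm W}}

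\title{Wadge determinacy and partial impredicativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Borel Wadge determinacy is equivalent over $\atr$ to $\Sigma^1_1$ induction, and hence is not provable in $\atr$. This matches the upper bound of Day, Greenberg, Harrison-Trainor and Turetsky. The full strength is reached at a low level: over $\aca$, Wadge's lemma for $\Delta^0_2$ subsets of the Baire space is equivalent to $\atr+\sind$. We also show that if $\Sigma^1_1$ induction fails in a model of $\atr$, then the Boolean combinations of open sets contain Wadge antichains of every finite size.
\end{abstract}

\maketitle

\section{Introduction}

The Wadge order compares sets of reals by asking whether membership in one can be translated continuously into membership in the other. It refines the Borel hierarchy and the difference hierarchies, and on Borel sets it is almost linear.

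\begin{Definition}
Let $A,B\subseteq\Nb^\Nb$. We write $A\lew B$ if there is a continuous $F\colon\Nb^\Nb\to\Nb^\Nb$ with $A=F^{-1}[B]$, and we call such an $F$ a \emph{reduction}. The complement of $A$ is denoted $\neg A$.

In the \emph{Wadge game} for $A$ and $B$, two players take turns to play natural numbers, and Player II may pass. Player I produces a sequence $p$ and Player II a sequence $q$. Player II wins if $q$ is infinite and $p\in A\leftrightarrow q\in B$. \emph{Borel Wadge determinacy} is the statement that this game is determined whenever $A$ and $B$ are Borel.
\end{Definition}

A winning strategy for II reduces $A$ to $B$, and one for I reduces $B$ to $\neg A$. Martin's theorem on Borel determinacy~\cite{Martin} therefore yields the following statement, known as Wadge's lemma or the semilinear ordering principle.

\begin{Theorem}[Wadge~\cite{Wadge}]
If $A,B\subseteq\Nb^\Nb$ are Borel, then $A\lew B$ or $B\lew\neg A$.
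\end{Theorem}

Friedman~\cite{Friedman} showed that Borel determinacy lies far beyond second-order arithmetic. In contrast, Louveau and Saint Raymond~\cite{LSR} proved Borel Wadge determinacy within second-order arithmetic, which raises the problem of finding the subsystem that it requires. Wadge and Lipschitz games at the first few levels were studied from this point of view by Loureiro~\cite{Loureiro} and by Cord\'on-Franco, Lara-Mart\'in and Loureiro~\cite{CLL}. The best upper bound for all Borel sets is the following.

\begin{Theorem}[Day, Greenberg, Harrison-Trainor \& Turetsky~\cite{DGHT}]\label{thmDGHT}
Borel Wadge determinacy is provable in $\atr+\pind$.
\end{Theorem}

The system $\atr$ is already needed for the basic theory of Borel codes. What Theorem~\ref{thmDGHT} leaves open is whether the extra induction can be removed.

We show that it cannot. Over $\atr$, Borel Wadge determinacy is equivalent to $\pind$, or equivalently to $\sind$. The reversal needs only Boolean combinations of open sets, and only the assumption that there is some finite bound on the size of Wadge antichains among them. Moreover, Wadge's lemma for $\Delta^0_2$ sets implies $\atr$, so this special case is as strong as the whole theorem. The equivalences are collected in Theorem~\ref{thmMain}.

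We borrow the notion of a relativized critical point from the analysis of Caristi's fixed point theorem by Fern\'andez-Duque, Shafer, Towsner and Yokoyama~\cite{FSTY}, which builds on Towsner's partial impredicativity~\cite{Towsner}. They observe that a critical point of a potential, in the sense of Ekeland, only has to withstand the competitors that the given map can produce from it. It may thus be replaced by a point that is critical relative to competitors of bounded complexity in the point itself. In their reversal, the potential records which trees in a given sequence have been supplied with a path.

We consider a similar potential for finitely many trees. If $\sind$ fails, there is a finite sequence of trees with no last ill-founded member, and the associated potential has no critical point. We design sets for which a Wadge reduction must act as an improvement map: it turns a path through one tree into a path through a later tree. A relativized critical point rules out such a map. The difficulty is that Wadge's lemma offers two alternatives, and they force improvements at different places. The mere existence of relativized critical points is therefore not enough. The main new step, in Section~\ref{secCrit}, is to modify the trees so that such points can be found at prescribed places.

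\section{Subsystems of second-order arithmetic}

Our reference for $\rca$, $\aca$, $\atr$ and $\pica$ is~\cite{Simpson}. We write $\sqsubseteq$ for the initial segment relation, $\cat$ for concatenation, and $x\oplus y$ for the result of interleaving $x$ and $y$. Trees are subsets of $\Nb^{<\Nb}$, and $[T]$ is the class of paths through $T$. For trees $T$ and $S$, let
\[
T\sqcup S=\{\la\ra\}\cup\{\la0\ra\cat\tau:\tau\in T\}\cup\{\la1\ra\cat\tau:\tau\in S\}.
\]
Fix an enumeration $\la\Phi_e\ra_{e\in\Nb}$ of the Turing functionals. When $\rho$ is a finite sequence, $\Phi_e^{Z\oplus\rho}(m){\downarrow}$ means that the computation halts without querying $\rho$ outside its domain. The statement `$Z$ computes a path through $T$' is arithmetical, so $\aca$ provides induction for statements of this kind.

The system $\acap$ adds to $\aca$ the assertion that, for all $Z$ and $n$, the sequence of jumps $\la Z^{(m)}\ra_{m\leq n}$ exists. It is contained in $\atr$.

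The schemes $\sind$ and $\pind$ express induction on $\Nb$ for $\Sigma^1_1$ and $\Pi^1_1$ formulas with parameters. They are equivalent over $\aca$, as one sees by counting downward from a counterexample. The theory $\atr+\sind$ lies strictly between $\atr$ and $\pica$, and it coincides with the theory of $\Sigma^1_1$ transfinite induction~\cite{SimpsonTI}. We will use a failure of $\sind$ in the following form.

\begin{Lemma}[$\aca$]\label{lemCut}
If $\sind$ fails, there is a finite sequence of trees $\la T_j\ra_{j<n}$ such that
\begin{enumerate}[label=(\roman*)]
\item $n>0$ and $T_0$ has a path, and
\item if $T_j$ has a path, then $j+1<n$ and $T_{j+1}$ has a path.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\varphi$ be $\Sigma^1_1$ with $\varphi(0)$, $\forall j\,(\varphi(j)\to\varphi(j+1))$ and $\neg\varphi(n)$. The Kleene normal form theorem~\cite[Section V.1]{Simpson} gives a sequence of trees such that $T_j$ has a path if and only if $\varphi(j)$ holds.
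\end{proof}

Besides Theorem~\ref{thmDGHT}, we quote two results. The second is needed only for Corollary~\ref{corUnprovable}.

\begin{Theorem}[Friedman \& Hirst~\cite{FH}]\label{thmFH}
Over $\rca$, $\atr$ is equivalent to the statement that, of any two countable well-orders, one admits an order-preserving injection into the other.
\end{Theorem}

\begin{Theorem}[see Frittaion~\cite{Frittaion}]\label{thmRefl}
If $\mathsf T$ extends $\aca$ and is axiomatized by a $\Pi^1_2$ sentence, then $\mathsf T+\pind$ proves the consistency of $\mathsf T$.
\end{Theorem}

\section{Borel sets and continuous reductions}

Borel sets are given by Borel codes as in~\cite[Section V.3]{Simpson}, and we discuss them only in $\atr$. The sets in our main constructions have simpler descriptions, which make sense in $\aca$.

\begin{Definition}[$\aca$]
A \emph{(code for a) $\Delta^0_2$ set} is a function $g\colon\Nb^{<\Nb}\to\{0,1\}$ such that $\lim_t g(p\rest t)$ exists for every $p\in\Nb^\Nb$. The point $p$ belongs to the set if this limit is $1$. The set is a \emph{Boolean combination of open sets} if there is an $m$ such that $g$ changes value at most $m$ times along every $p$.
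\end{Definition}

In the latter case, the set is indeed obtained by Boolean operations from the open sets $\{p: g\text{ changes at least $l$ times along }p\}$ for $l\leq m$. Every $\Delta^0_2$ set has a Borel code, namely the one for $\bigcup_s\bigcap_{t\geq s}\{p:g(p\rest t)=1\}$.

A continuous function is coded by a $\sqsubseteq$-monotone map $F\colon\Nb^{<\Nb}\to\Nb^{<\Nb}$ such that $|F(p\rest t)|\to\infty$ for every $p$. Its value at $p$ is $F(p)=\bigcup_tF(p\rest t)$. Thus $F(p)$ is uniformly computable from $p\oplus F$. This is the bound on competitors that we will use.

\emph{Wadge's lemma for a class} of coded sets asserts that $A\lew B$ or $B\lew\neg A$ for all $A,B$ in the class. The same definitions apply to the Cantor space $2^\Nb$.

\section{Relativized critical points}\label{secCrit}

Given trees $\la R_i\ra_{i<N}$, consider the closed set $\{\la i\ra\cat x: i<N,\ x\in[R_i]\}$ with the metric $d\leq1$ of the Baire space, and the potential $V(\la i\ra\cat x)=N-i$. Recall that $p$ is a critical point of $V$ if no $q\neq p$ satisfies $d(p,q)\leq V(p)-V(q)$. Here a point $q\neq p$ satisfies this inequality exactly when it comes from a later tree than $p$. So the critical points correspond to the paths through the last ill-founded tree, if there is one. In the spirit of~\cite{FSTY}, we restrict the competitors $q$.

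\begin{Definition}
Let $Z$ be a set. A path $X$ through $R_i$ is \emph{$Z$-critical} for $\la R_l\ra_{l<N}$ if $X\oplus Z$ computes no path through any $R_l$ with $i<l<N$.
\end{Definition}

To control where $Z$-critical paths occur, we associate with each tree $U$ a tree $E(U)$. It is ill-founded exactly when $U$ is, but its paths can conceal the paths through $U$. The construction resembles ordinal exponentiation, where one also needs a jump to recover a descending sequence in the exponent~\cite{Hirst,MM}.

\begin{Definition}
Let $U$ be a nonempty tree. A \emph{stack} is a finite sequence
\[
s=\la(x_0,\tau_0),\ldots,(x_{m-1},\tau_{m-1})\ra
\]
with $\la x_0,\ldots,x_{m-1}\ra\in U$ and $\tau_0,\ldots,\tau_{m-1}\in\Nb^{<\Nb}$. There are two kinds of \emph{moves} from $s$.
\begin{itemize}
\item A \emph{push} leads to $s\cat\la(x,\la\ra)\ra$, provided that this is a stack. It \emph{acts at position $m$}.
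\item A \emph{revision} at $e<m$ is allowed if $\tau_e\in U$. It leads to $(s\rest e)\cat\la(x_e,\tau_e\cat\la y\ra)\ra$, for any $y\in\Nb$, and \emph{acts at position $e$}.
\end{itemize}
A \emph{run} is a finite or infinite sequence of stacks obtained by successive moves, starting from the empty stack. We do not list the initial empty stack, so the empty sequence is a run. Let $E(U)$ be the tree of finite runs, with stacks coded as numbers.
\end{Definition}

A move at position $e$ requires a stack of length at least $e$. It preserves the first $e$ entries and leaves a stack of length $e+1$. The tree $E(U)$ is uniformly computable from $U$, and its paths are the infinite runs.

\begin{Lemma}[$\aca$]\label{lemE}
Let $U$ be a nonempty tree.
\begin{enumerate}[label=(\roman*)]
\item\label{EOne} Every path through $U$ computes a path through $E(U)$.
\item\label{ETwo} If $X\in[E(U)]$, then $X'$ computes a path through $U$.
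\item\label{EThree} Suppose that $U\leq_{\mathrm T}Z$ and that $U$ has a path, but no $Z$-computable one. Then there is an $X\in[E(U)]$ such that $X\oplus Z$ computes no path through $U$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For \ref{EOne}, given $f\in[U]$, push $(f(0),\la\ra),(f(1),\la\ra),\ldots$ in turn.

For \ref{ETwo}, suppose first that infinitely many moves of $X$ act at some single position, and let $e$ be the least such position. From some time on, no move acts below $e$. After the next move at $e$, the stack always has length greater than $e$, so all further moves at $e$ are revisions. Each of them extends $\tau_e$ by one entry, and $\tau_e\in U$ just before it. The union of these values of $\tau_e$ is an $X$-computable path through $U$.

Suppose instead that only finitely many moves act at each position. For each $m$, use $X'$ to find a time after which no move acts below $m$. From then on the stack has length at least $m$, and its first $m$ entries are fixed. The final values of $x_0,x_1,\ldots$ form a path through $U$.

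The proof of \ref{EThree} is modeled on Friedberg's jump inversion~\cite{Friedberg}. Fix $f\in[U]$. Call a finite run $\rho'\sqsupseteq\rho$ an \emph{$e$-extension} of $\rho$ if all the added moves act at positions $\geq e$. We build finite runs $\rho_0\sqsubset\rho_1\sqsubset\cdots$, starting with the empty run, so that
\begin{itemize}
\item $\rho_e$ ends with a stack of length $e$ whose first coordinates are $f(0),\ldots,f(e-1)$, and
\item $\rho_{e+1}$ is an $e$-extension of $\rho_e$.
\end{itemize}

Given $\rho_e$, let $\rho$ be $\rho_e$ followed by the push of $(f(e),\la\ra)$. We now run a loop. At the start of each round, $\rho$ is an $e$-extension of $\rho_e$ that ends with a stack of length $e+1$. The top entry of this stack is $(f(e),\tau)$ for some $\tau$, and $\Phi_e^{Z\oplus\rho}(m){\downarrow}=\tau(m)$ for all $m<|\tau|$. A round proceeds as follows.
\begin{enumerate}[label=(\arabic*)]
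\item If $\tau\notin U$, stop.
\item If there is no $(e+1)$-extension $\rho'$ of $\rho$ with $\Phi_e^{Z\oplus\rho'}(|\tau|){\downarrow}$, stop.
\item Otherwise, take the first such $\rho'$ in a fixed $Z$-computable search, and let $y=\Phi_e^{Z\oplus\rho'}(|\tau|)$. At the end of $\rho'$, the entry at position $e$ is still $(f(e),\tau)$, and $\tau\in U$. So we may append to $\rho'$ the revision that changes this entry to $(f(e),\tau\cat\la y\ra)$. Let $\rho$ be the resulting run, and start a new round.
\end{enumerate}
If the loop never stopped, then every search in (3) would succeed. The successive values of $\tau$ would then give a path through $U$ computable from $Z$ and the finite parameters $\rho_e$ and $f(e)$. There is no such path, so the loop stops, and we let $\rho_{e+1}$ be the final value of $\rho$.

The construction is computable from $Z'\oplus f$, so $X=\bigcup_e\rho_e$ exists and is an infinite run. Fix $e$, and let $\tau$ be as in the last round of the $e$th loop. All moves of $X$ after $\rho_{e+1}$ act at positions $\geq e+1$. If the loop stopped at (1), then $\Phi_e^{Z\oplus X}$ extends $\tau\notin U$. If it stopped at (2), then $\Phi_e^{Z\oplus X}(|\tau|)$ diverges. In neither case is $\Phi_e^{Z\oplus X}$ a path through $U$.
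\end{proof}

We can now place relativized critical points in any residue class.

\begin{Proposition}[$\acap$]\label{propCrit}
Suppose that $\sind$ fails, and let $k\geq1$. There is a finite sequence of trees $\la R_i\ra_{i<N}$ with the following property. For every set $Z$ and every $r<k$, there is an $i<N$ with $i\equiv r\pmod k$ such that $R_i$ has a $Z$-critical path.
\end{Proposition}

\begin{proof}
Take $\la T_j\ra_{j<n}$ from Lemma~\ref{lemCut}, and put $N=kn$. Let $R_N=\{\la\ra\}$, and for $i=N-1,\ldots,0$ let
\[
U_i=T_{\lfloor i/k\rfloor}\sqcup R_{i+1},\qquad R_i=E(U_i).
\]
The operations $\sqcup$ and $E$ are given by fixed Turing functionals. By arithmetical induction, these trees exist and are uniformly computable from $\la T_j\ra_{j<n}$.

Let $Z$ and $r$ be given. Enlarging $Z$ only strengthens the conclusion, so we may assume that $Z$ computes all of these trees. Put $W=Z^{(N)}$. Although there is no last tree $T_j$ with a path, we can look for the last one with a $W$-computable path, since this is an arithmetical condition. If there is such a tree, let $j$ be the successor of its index, and otherwise let $j=0$. By Lemma~\ref{lemCut}, $j<n$ and $T_j$ has a path. By the choice of $j$,
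\begin{equation}\label{eqW}
\text{no $T_{j'}$ with $j\leq j'<n$ has a $W$-computable path.}
\end{equation}
Let $i=kj+r$. Then $U_i$ has a path, because $T_j$ does.

We claim that $U_i$ has no $Z$-computable path. Suppose that $i\leq l<N$ and that $U_l$ has a $Z^{(l-i)}$-computable path. By \eqref{eqW}, this path cannot come from $T_{\lfloor l/k\rfloor}$, so it comes from $R_{l+1}$. Since $R_N$ has no path, $l+1<N$. By Lemma~\ref{lemE}\ref{ETwo}, $U_{l+1}$ then has a $Z^{(l+1-i)}$-computable path. So if $U_i$ had a $Z$-computable path, induction on $l$ would lead to a contradiction at $l=N-1$. This induction is arithmetical in $\la Z^{(m)}\ra_{m\leq N}$, and the claim follows.

Lemma~\ref{lemE}\ref{EThree} now gives an $X\in[R_i]$ such that $X\oplus Z$ computes no path through $U_i$. For every $l<N$, a path through $R_{l+1}$ computes one through $U_l$, and hence one through $R_l$ by Lemma~\ref{lemE}\ref{EOne}. If $X\oplus Z$ computed a path through some $R_l$ with $l>i$, then by downward induction it would compute one through $R_{i+1}$, and so through $U_i$. Therefore $X$ is $Z$-critical.
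\end{proof}

\section{Wadge's lemma and $\atr$}

Before using Proposition~\ref{propCrit}, we check that Wadge's lemma supplies the base theory that it needs. The argument adapts the familiar way of comparing ordinals by means of games; compare~\cite[Section V.8]{Simpson} and~\cite{Loureiro}.

\begin{Proposition}\label{propATR}
Over $\aca$, Wadge's lemma for $\Delta^0_2$ subsets of $\Nb^\Nb$ implies $\atr$.
\end{Proposition}

\begin{proof}
For a well-order $\alpha$ with field contained in $\Nb$, let $D_\alpha$ be the tree of finite $\alpha$-decreasing sequences. For a finite or infinite sequence $p$, let $p^-$ be obtained by deleting the zeros of $p$ and subtracting $1$ from the other entries. Let $h_\alpha(p)$ be the longest initial segment of $p^-$ that lies in $D_\alpha$. This exists because $\alpha$ is well-founded, and it is determined by a finite part of $p$ in the sense that $h_\alpha(p\rest t)=h_\alpha(p)$ for all large $t$. Thus
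\[
P_\alpha=\{p\in\Nb^\Nb:|h_\alpha(p)|\text{ is odd}\}
\]
is a $\Delta^0_2$ set. By Theorem~\ref{thmFH}, it suffices to show that $\alpha$ embeds into $\beta$ whenever some $F$ reduces $P_\alpha$ to $P_\beta$ or to $\neg P_\beta$.

By recursion on $\tau\in D_\alpha$, we define finite sequences $w_\tau$ with $w_\tau^-=\tau$. The sequence $w_{\la\ra}$ has the form $0^t$, and $w_{\tau\cat\la a\ra}$ has the form $w_\tau\cat\la a+1\ra\cat0^t$. In each case, we take the least $t$ for which the resulting sequence $w$ satisfies
\[
h_\beta(F(w))=h_\beta(F(w\cat0^\Nb)).
\]
This condition is arithmetical, so the recursion is available in $\aca$. Put $H(\tau)=h_\beta(F(w_\tau))$.

If $\tau\cat\la a\ra\in D_\alpha$, then $H(\tau)\sqsubseteq H(\tau\cat\la a\ra)$ by monotonicity. Exactly one of $w_\tau\cat0^\Nb$ and $w_{\tau\cat\la a\ra}\cat0^\Nb$ lies in $P_\alpha$. So $H(\tau)$ and $H(\tau\cat\la a\ra)$ have lengths of different parity, and the extension is proper. In particular, $H(\tau)$ is nonempty whenever $\tau$ is.

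For $a$ in the field of $\alpha$, let $\iota(a)$ be the $\beta$-least element that occurs as the last entry of $H(\tau)$ for some $\tau\in D_\alpha$ ending in $a$. Suppose that $a<_\alpha a'$, and choose $\tau$ ending in $a'$ such that $H(\tau)$ ends in $\iota(a')$. Then $H(\tau\cat\la a\ra)$ is a $\beta$-decreasing proper extension of $H(\tau)$, so $\iota(a)<_\beta\iota(a')$. Hence $\iota$ is an embedding.
\end{proof}

\section{Wadge's lemma and $\Sigma^1_1$ induction}

We now turn reductions into improvement maps. Fix trees $\la R_i\ra_{i<N}$. For a finite or infinite sequence $y$, let $c(y)\leq\infty$ be the number of its nonzero entries. Given $a\colon\{0,\ldots,N-1\}\to\Nb$, define
\[
A_a=\bigl\{\la i\ra\cat(x\oplus y): i<N,\ x\in[R_i],\text{ and }\min\{c(y),a(i)\}\text{ is odd}\bigr\}.
\]
Thus a path through $R_i$ gives access to a set in which membership can alternate $a(i)$ times.

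To code $A_a$, write a nonempty finite sequence as $\la i\ra\cat(\xi\oplus\eta)$. Let $g_a$ take the value $1$ on it if $i<N$, $\xi\in R_i$, and $\min\{c(\eta),a(i)\}$ is odd. Let $g_a$ take the value $0$ in all other cases, including on the empty sequence. Along a point that starts with $i<N$, the value can change only when $\min\{c(\eta),a(i)\}$ increases or when $\xi$ leaves $R_i$. So it changes at most $a(i)+1$ times. Along all other points it is constant. In particular, $A_a$ is a Boolean combination of open sets.

The next lemma uses the classical alternation argument for the difference hierarchy.

\begin{Lemma}[$\aca$]\label{lemImprove}
Suppose that $F$ reduces $A_a$ to $A_b$ or to $\neg A_b$. If $X\in[R_i]$ and $a(i)\geq1$, then there is a $j<N$ such that $a(i)\leq b(j)+1$ and $X\oplus F$ computes a path through $R_j$.
\end{Lemma}

\begin{proof}
For $l\leq a(i)$, we choose a sequence $y_l$ with $c(y_l)=l$ and a nonempty finite sequence $u_l$. Write
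\[
p_l=\la i\ra\cat(X\oplus y_l),\qquad q_l=F(p_l).
\]
We will ensure that $u_l\sqsubset q_l$, that $g_b(u_l)=\lim_t g_b(q_l\rest t)$, and that $u_0\sqsubseteq u_1\sqsubseteq\cdots$.

Start with $y_0=0^\Nb$. Given $y_l$, let $u_l$ be a sufficiently long initial segment of $q_l$. If $l<a(i)$, choose $t$ with $u_l\sqsubseteq F(p_l\rest t)$. Obtain $y_{l+1}$ from $y_l$ by changing a zero to a one at a place that does not affect $p_l\rest t$. Then $u_l\sqsubset q_{l+1}$, so the construction can continue. Each $y_l$ is a finite object and the conditions are arithmetical in $X\oplus F$, so this recursion is available in $\aca$.

The points $p_0,\ldots,p_{a(i)}$ lie alternately outside and inside $A_a$. Hence membership of $q_0,\ldots,q_{a(i)}$ in $A_b$ also alternates, and $g_b$ changes at least $a(i)$ times along $q_{a(i)}$. All the $q_l$ begin with the same number $j=u_0(0)$. It follows that $j<N$ and $a(i)\leq b(j)+1$. Finally, one of $q_0$ and $q_1$ lies in $A_b$, and so has the form $\la j\ra\cat(x\oplus y)$ with $x\in[R_j]$. This $x$ is computable from $X\oplus F$.
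\end{proof}

For $r<k$, define
\[
a_r(i)=\begin{cases}2i+2&\text{if }i\equiv r\pmod k,\\ 2i&\text{otherwise.}\end{cases}
\]
If $r,s<k$ are distinct and $i\equiv r\pmod k$, then
\begin{equation}\label{eqLevels}
a_r(i)=2i+2\qquad\text{and}\qquad a_s(j)\leq2i\quad\text{for all }j\leq i.
\end{equation}

\begin{Theorem}[$\acap$]\label{thmAnti}
Suppose that $\sind$ fails. For every $k$, there are $k$ Boolean combinations of open subsets of $\Nb^\Nb$ such that none of them is reducible to another or to the complement of another.
\end{Theorem}

\begin{proof}
We may assume that $k\geq2$. Take $\la R_i\ra_{i<N}$ from Proposition~\ref{propCrit}, and consider the sets $A_{a_r}$ for $r<k$. Suppose that $r\neq s$ and that $F$ reduces $A_{a_r}$ to $A_{a_s}$ or to its complement. Choose $i\equiv r\pmod k$ and an $F$-critical path $X$ through $R_i$. By Lemma~\ref{lemImprove}, $X\oplus F$ computes a path through some $R_j$ with $j<N$ and $a_r(i)\leq a_s(j)+1$. By \eqref{eqLevels}, $j>i$. This contradicts the choice of $X$.
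\end{proof}

The sets $A_a$ depend on the fact that the trees $R_i$ branch infinitely. In the Cantor space, the same critical points give a reversal if we count jumps in place of alternations. The link between games and the comparison of jump operators goes back to Martin and Steel; see~\cite{Steel}.

\begin{Proposition}\label{propCantor}
Over $\atr$, Wadge's lemma for Borel subsets of $2^\Nb$ implies $\sind$.
\end{Proposition}

\begin{proof}
Suppose that $\sind$ fails, and take $\la R_i\ra_{i<N}$ from Proposition~\ref{propCrit} with $k=2$. For $x\in\Nb^\Nb$, let $\hat x=0^{x(0)}1\,0^{x(1)}1\cdots$. Let $(i,e)\mapsto\ulcorner i,e\urcorner$ be a computable pairing bijection. For $r<2$, let $C_r$ consist of the points
\[
0^{\ulcorner i,e\urcorner}1\cat(\hat x\oplus y)\quad\text{with $i<N$, $x\in[R_i]$, $y\in2^\Nb$ and $e\in y^{(a_r(i)+1)}$.}
\]
These are Borel sets of finite rank. By Wadge's lemma, there are $r\neq s$ and a continuous $F$ that reduces $C_r$ to $C_s$ or to $\neg C_s$. Let $Z$ compute $F$ and $\la R_i\ra_{i<N}$. Choose $i\equiv r\pmod2$ and a $Z$-critical path $X$ through $R_i$, and let $y\in2^\Nb$ be Turing equivalent to $X\oplus Z$.

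The points $q_e=F\bigl(0^{\ulcorner i,e\urcorner}1\cat(\hat X\oplus y)\bigr)$ are uniformly computable from $y$. Since $a_r(i)+1=2i+3$, the set $\{e:q_e\in C_s\}$ is $y^{(2i+3)}$ or its complement.

On the other hand, $y''$ decides whether $q_e$ has the form $0^{\ulcorner j,d\urcorner}1\cat(\hat x\oplus w)$ with $j<N$ and $x\in[R_j]$. If it does not, then $q_e\notin C_s$. If it does, then $x$ is computable from $X\oplus Z$, so $j\leq i$. By \eqref{eqLevels}, $a_s(j)+1\leq2i+1$. As $w$ is uniformly computable from $y$, the oracle $y^{(2i+1)}$ then decides whether $d\in w^{(a_s(j)+1)}$, uniformly in $e$. Altogether, $y^{(2i+3)}\leq_{\mathrm T}y^{(2i+2)}$, which is impossible.
\end{proof}

Combining these results gives the classification announced in the introduction.

\begin{Theorem}[$\aca$]\label{thmMain}
The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item\label{itInd} $\atr+\sind$;
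\item\label{itDet} $\atr$ together with Borel Wadge determinacy;
\item\label{itDelta} Wadge's lemma for $\Delta^0_2$ subsets of $\Nb^\Nb$;
\item\label{itAnti} $\atr$ together with the statement that, for some $k$, among any $k$ Boolean combinations of open subsets of $\Nb^\Nb$ one is reducible to another;
\item\label{itCantor} $\atr$ together with Wadge's lemma for Borel subsets of $2^\Nb$.
\end{enumerate}
\end{Theorem}

\begin{proof}
The implication from \ref{itInd} to \ref{itDet} is Theorem~\ref{thmDGHT}. Item \ref{itDet} gives Wadge's lemma for Borel subsets of $\Nb^\Nb$, and in particular \ref{itDelta}.

Assume \ref{itDelta}. Then $\atr$ holds by Proposition~\ref{propATR}. If $A$ and $B$ are incomparable $\Delta^0_2$ sets, two applications of Wadge's lemma show that $B$ and $\neg A$ are reducible to each other. So if $B$ and $C$ are both incomparable with $A$, then $B\lew C$. This gives \ref{itAnti} with $k=3$. Next, \ref{itAnti} implies \ref{itInd} by Theorem~\ref{thmAnti}.

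To derive \ref{itCantor} from \ref{itDet}, let $\pi\colon\Nb^\Nb\to2^\Nb$ be the retraction given by $\pi(p)(t)=\min\{p(t),1\}$. Given Borel sets $A,B\subseteq2^\Nb$, apply Wadge's lemma to $\pi^{-1}[A]$ and $\pi^{-1}[B]$. If $F$ is the resulting reduction, then the restriction of $\pi\circ F$ to $2^\Nb$ is as required. Finally, \ref{itCantor} implies \ref{itInd} by Proposition~\ref{propCantor}.
\end{proof}

Recall from~\cite{FSTY} that Caristi's theorem for Borel functions is equivalent to Towsner's system $\tlpp$. Like $\atr$, this system is axiomatized by a $\Pi^1_2$ sentence. Although relativized critical points drive our reversal, no principle of this logical form can prove Wadge's lemma.

\begin{Corollary}\label{corUnprovable}
No consistent extension of $\aca$ by a $\Pi^1_2$ sentence proves Wadge's lemma for $\Delta^0_2$ subsets of $\Nb^\Nb$. In particular, Borel Wadge determinacy is provable neither in $\atr$ nor in $\tlpp$.
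\end{Corollary}

\begin{proof}
By Theorem~\ref{thmMain}, such an extension would prove $\pind$. By Theorem~\ref{thmRefl}, it would then prove its own consistency, contrary to G\"odel's second incompleteness theorem.
\end{proof}

The antichains in Theorem~\ref{thmAnti} are all finite, and our construction does not produce infinite descending sequences. It therefore says nothing about the other basic property of the Wadge order, its well-foundedness.

\begin{Question}
Does $\atr$ prove that there is no infinite strictly $\lew$-decreasing sequence of Borel sets?
\end{Question}

\end{document}
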